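\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\ee}{{\bf e}}
\newcommand{\age}{{\rm age}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}
\title[A short proof of the variance formula]{A short proof of the variance formula for orbifold Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof of the formula of Ebeling and Takahashi for the variance of the exponents of a weighted homogeneous singularity with a diagonal group action, and extend the formula to non-abelian groups.
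\end{abstract}
\maketitle

\section*{Introduction}

The Hodge numbers of a compact K\"ahler manifold of dimension $n$ are symmetric about $n/2$. By work of A.~Libgober and J.~Wood \cite{LW} and L.~Borisov \cite{B}, their signed second moment is a combination of two Chern numbers. In the Calabi--Yau case only the Euler number remains:

\begin{theorem}[Libgober-Wood, Borisov]
For a compact K\"ahler manifold $X$ of dimension $n$ with $c_1(X)=0$,
\[
\sum_{p,q}(-1)^{p+q}\left(q-\frac n2\right)^2h^{p,q}(X)=\frac{n}{12}\,\chi(X).
\]
\end{theorem}

There is a counterpart for singularities. Let $f(x_1,\dots,x_n)$ be weighted homogeneous of degree $1$ for positive rational weights $w_1,\dots,w_n$, with an isolated critical point at the origin. Its exponents $q_1,\dots,q_\mu$ range from $\sum w_i$ to $n-\sum w_i$, an interval of length
\[
\hat c:=\sum_{i=1}^n(1-2w_i).
\]
The next result is due to C.~Hertling \cite{H}. A.~Dimca \cite{D} derived it by expanding the generating function of the exponents.

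\begin{theorem}[Hertling, Dimca]
The exponents of $f$ satisfy
\[
\sum_{i=1}^\mu\left(q_i-\frac n2\right)^2=\frac{\hat c}{12}\,\mu .
\]
\end{theorem}

W.~Ebeling and A.~Takahashi \cite[Theorem~19]{ET} extended this to pairs $(f,G)$, where $G\subset{\rm SL}_n(\CC)$ is a finite group of diagonal symmetries of $f$. In the notation recalled in Section~\ref{sec:genus}, they showed that
\[
\Var_{(f,G)}=\frac{\hat c}{12}\,\mu_{(f,G)}.
\]
They write the generating function as a sum over $G\times G$ and differentiate each term twice. They then sort the terms by their exact fixed loci and combine trigonometric sums and Dedekind sums through several nested inclusion-exclusion arguments.

Another route comes from physics. O.~Aharony, S.~Yankielowicz and A.~N.~Schellekens \cite{AYS} deduced a sum rule of this shape from the modularity of the elliptic genus; see \cite[\S1.3]{BKL} for a recent account and \cite{KYY,BH} for the elliptic genus of an orbifold. This route needs the transformation laws of theta functions and of the Eisenstein series $E_2$, together with the absence of modular forms of weight $2$ for ${\rm SL}_2(\ZZ)$.

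Here we prove the formula of Ebeling and Takahashi (Theorem~\ref{thm:main}) by showing that it is an instance of the additivity of the variance. We start from the same sum over $G\times G$. It is a linear combination of averages over $H\times H$, where $H$ runs through subgroups of $G$. In each average, the $i$-th coordinate has variance $(1-2w_i)/12$, as one sees from a geometric series. Two different coordinates are uncorrelated, because the dual of a plane lattice is its rotation through a right angle, up to scale. No modular forms, no stratification by fixed loci and no second derivatives of the individual terms are needed. The argument also gives the formula for non-abelian groups (Theorem~\ref{thm:nonab}).

\section{Basic properties of the $\chi_y$-genus}\label{sec:genus}

We keep $f$ as in the introduction. Since $f$ involves every variable and has no linear term, $0<w_i<1$. Put $\ee[x]:=e^{2\pi\sqrt{-1}x}$. For $\alpha\in\QQ/\ZZ$, let $\{\alpha\}$ be its representative in $[0,1)$, and set
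\[
\saw{\alpha}:=\{\alpha\}-\tfrac12\quad(\alpha\ne0),\qquad \saw{0}:=0.
\]
This is an odd function. Let $\delta(\alpha)$ be $1$ for $\alpha=0$ and $0$ otherwise.

Let $G\subset{\rm SL}_n(\CC)$ be a finite group of diagonal matrices preserving $f$. We write its elements as $g={\rm diag}(\ee[g_1],\dots,\ee[g_n])$ with $g_i\in\QQ/\ZZ$, and put
\[
I_g:=\{i\mid g_i=0\},\qquad n_g:=|I_g|,\qquad \age(g):=\sum_{i=1}^n\{g_i\}\in\ZZ .
\]
Let $f^g$ be the restriction of $f$ to the fixed space of $g$, and let
\[
\Omega_{f^g}:=\CC[x_i\mid i\in I_g]\big/(\partial_if^g\mid i\in I_g)\cdot\bigwedge_{i\in I_g}dx_i .
\]
The group $G$ acts on this space by pull-back. We give $x_i$ and $dx_i$ the degree $w_i$ and write $\Omega_{f^g,\ell}$ for the part of degree $\ell$. For $n_g=0$ the space is $\CC$, placed in degree $0$.

By J.~Steenbrink's description \cite{St} of the Hodge filtration, the piece of bidegree $(n_g-\ell,\ell)$ in the vanishing cohomology of $f^g$ is $\Omega_{f^g,\ell}$, compatibly with the action of $G$. The definitions of \cite{ET}, where this identification is also made, therefore read as follows.

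\begin{definition}
The {\em Hodge number} $h^{p,q}(f,G)$ is the sum of the dimensions of the invariant subspaces $(\Omega_{f^g,\ell})^G$ over all $g\in G$ and $\ell\in\QQ$ with
\[
(p,q)=(n_g-\ell+\age(g),\ \ell+\age(g)).
\]
The {\em $\chi_y$-genus} of $(f,G)$ is
\[
\chi(f,G)(y):=\sum_{p,q\in\QQ}(-1)^{p+q-n}h^{p,q}(f,G)\,y^{q-\frac n2}.
\]
The {\em Milnor number} and the {\em variance} are
\[
\mu_{(f,G)}:=\chi(f,G)(1),\qquad
\Var_{(f,G)}:=\sum_{p,q\in\QQ}(-1)^{p+q-n}\left(q-\frac n2\right)^2h^{p,q}(f,G).
\]
\end{definition}

As $\age(g)$ is an integer, the summand belonging to $g$ carries the sign $(-1)^{n-n_g}$. The dimension of an invariant subspace is an average of traces, so
\begin{equation}\label{eq:T}
\begin{split}
\chi(f,G)(y)&=\frac1{|G|}\sum_{g,h\in G}T(g,h),\\
T(g,h)&:=(-1)^{n-n_g}\,y^{\age(g)-\frac n2}\sum_\ell{\rm tr}(h\mid\Omega_{f^g,\ell})\,y^\ell .
\end{split}
\end{equation}
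The following product formula is the specialization of \cite[Theorem~6]{ET} to one variable. We include a proof.

\begin{proposition}\label{prop:product}
For $\alpha,\beta\in\QQ/\ZZ$ and $0<w<1$, put
\begin{equation}\label{eq:Phi}
\Phi_w(\alpha,\beta):=y^{\{\alpha\}-\frac12}+\delta(\alpha)\,\frac{y^{\frac12}-y^{-\frac12}}{1-\ee[\beta]y^w}.
\end{equation}
Then $T(g,h)=(-1)^n\prod_{i=1}^n\Phi_{w_i}(g_i,h_i)$.
\end{proposition}

\begin{proof}
Differentiating $f(hx)=f(x)$ gives $h^*\partial_if=\ee[-h_i]\,\partial_if$ for all $h\in G$. For $h=g$, this shows that $\partial_if$ vanishes on the fixed space of $g$ when $i\notin I_g$. Hence every critical point of $f^g$ is critical for $f$, and the $\partial_if^g$, $i\in I_g$, form a regular sequence. Passing to the quotient by $\partial_if^g$ therefore multiplies the graded trace of $h$ by $1-\ee[-h_i]y^{1-w_i}$. Thus
\[
\sum_\ell{\rm tr}(h\mid\Omega_{f^g,\ell})\,y^\ell
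=\prod_{i\in I_g}\ee[h_i]y^{w_i}\,\frac{1-\ee[-h_i]y^{1-w_i}}{1-\ee[h_i]y^{w_i}}
=(-y^{\frac12})^{n_g}\prod_{i\in I_g}\Phi_{w_i}(0,h_i).
\]
The remaining factors are $\prod_{i\notin I_g}\Phi_{w_i}(g_i,h_i)=y^{\age(g)-\frac{n-n_g}2}$.
\end{proof}

\section{Variance of the exponents}\label{sec:var}

From now on $y=e^t$, and $\equiv$ denotes congruence of power series in $t$ modulo $t^3$. The value of $\Phi_w(\alpha,\beta)$ at $t=0$ is $1-\delta(\alpha)\delta(\beta)/w\neq0$. We define $\psi_w$ by
\begin{equation}\label{eq:psi}
\Phi_w(\alpha,\beta)=\left(1-\frac{\delta(\alpha)\delta(\beta)}{w}\right)\psi_w(\alpha,\beta).
\end{equation}
So $\psi_w$ has constant term $1$, and it differs from $\Phi_w$ only at $(\alpha,\beta)=(0,0)$.

\begin{lemma}\label{lem:one}
For every finite subgroup $R\subset\QQ/\ZZ$,
\[
\frac1{|R|^2}\sum_{\alpha,\beta\in R}\psi_w(\alpha,\beta)\equiv1+\frac{1-2w}{24}\,t^2 .
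\]
\end{lemma}

\begin{proof}
Let $r=|R|$, so that $R=\frac1r\ZZ/\ZZ$. The geometric series gives
\[
\sum_{\alpha\in R}y^{\{\alpha\}}=\frac{y-1}{y^{1/r}-1},\qquad
\sum_{\beta\in R}\frac1{1-\ee[\beta]y^w}=\frac r{1-y^{rw}} .
\]
Using \eqref{eq:Phi} and $\frac1{e^x-1}=\frac1x-\frac12+\frac x{12}+O(x^3)$, we get
\begin{align*}
\sum_{\alpha,\beta\in R}\Phi_w(\alpha,\beta)
&=r\,(y^{\frac12}-y^{-\frac12})\left(\frac1{y^{1/r}-1}-\frac1{y^{rw}-1}\right)\\
&\equiv\left(1+\frac{t^2}{24}\right)\left(r^2-\frac1w\right)\left(1-\frac{wt^2}{12}\right)
\equiv\left(r^2-\frac1w\right)\left(1+\frac{1-2w}{24}\,t^2\right).
\end{align*}
The case $r=1$ says that $\psi_w(0,0)\equiv1+\frac{1-2w}{24}t^2$. For general $r$, it remains to add $\psi_w(0,0)-\Phi_w(0,0)=\psi_w(0,0)/w$ to both sides.
\end{proof}

By \eqref{eq:Phi}, and by Lemma~\ref{lem:one} for $R=\{0\}$, the coefficient of $t$ in $\psi_w(\alpha,\beta)$ is
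\[
a(\alpha,\beta):=\saw{\alpha}+\delta(\alpha)\,c(\beta),
\]
where $c(\beta):=\frac1{1-\ee[\beta]}-\frac12$ for $\beta\ne0$ and $c(0):=0$. Whenever $r\beta=0$, we have Eisenstein's formula \cite{Ei}
\begin{equation}\label{eq:Eis}
c(\beta)=-\sum_{k\in\ZZ/r\ZZ}\saw{k/r}\,\ee[k\beta].
\end{equation}
Indeed, both sides vanish for $\beta=0$. For $z=\ee[\beta]\ne1$ the formula follows from $(z-1)\sum_{k=1}^{r-1}kz^k=r$ and $\sum_{k=1}^{r-1}z^k=-1$. In particular, $c$ is odd.

\begin{lemma}\label{lem:two}
For every finite subgroup $L\subset(\QQ/\ZZ)^2$,
\[
\sum_{g,h\in L}a(g_1,h_1)\,a(g_2,h_2)=0 .
\]
\end{lemma}

\begin{proof}
Let $r=|L|$, so that $rL=0$. Let $L^\perp\subset(\ZZ/r\ZZ)^2$ consist of the $k$ with $k_1h_1+k_2h_2=0$ for all $h\in L$. It has $r^2/|L|=r$ elements. When we multiply out the product, the two mixed terms are odd in $h$ and sum to zero. By \eqref{eq:Eis} and the orthogonality of characters, what remains is
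\[
r\sum_{g\in L}\saw{g_1}\saw{g_2}+\sum_{h\in L}c(h_1)c(h_2)
=r\sum_{g\in L}\saw{g_1}\saw{g_2}+r\sum_{k\in L^\perp}\saw{k_1/r}\saw{k_2/r}.
\]
The preimage of $L$ in $\QQ^2$ is a lattice of covolume $1/r$, so any two of its vectors $g,h$ satisfy $r(g_1h_2-g_2h_1)\in\ZZ$. Hence $L^\perp$ contains the $r$ elements $(-rg_2,rg_1)$, $g\in L$, and so consists of them. Since $\saw{\cdot}$ is odd, the two sums on the right cancel.
\end{proof}

The two lemmas yield the main theorem.

\begin{theorem}[Ebeling-Takahashi]\label{thm:main}
Let $f$ be a weighted homogeneous polynomial with an isolated critical point at the origin, and let $G\subset{\rm SL}_n(\CC)$ be a finite group of diagonal symmetries of $f$. Then
\[
\Var_{(f,G)}=\frac1{12}\,\hat c\cdot\mu_{(f,G)} .
\]
\end{theorem}

\begin{proof}
Write $\psi_i:=\psi_{w_i}(g_i,h_i)$ and $a_i:=a(g_i,h_i)$. Since $\psi_i=1+a_it+O(t^2)$,
\[
\prod_{i=1}^n\psi_i\equiv1+\sum_{i=1}^n(\psi_i-1)+t^2\sum_{i<j}a_ia_j .
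\]
Average this over $(g,h)\in H\times H$, where $H$ is any subgroup of $G$. The projections of $H$ to one or two coordinates are homomorphisms, so each has fibres of equal size. Lemmas~\ref{lem:one} and~\ref{lem:two}, applied to their images, give
\begin{equation}\label{eq:H}
\frac1{|H|^2}\sum_{g,h\in H}\ \prod_{i=1}^n\psi_i\equiv1+\frac{\hat c}{24}\,t^2 .
\end{equation}

For $I\subset\{1,\dots,n\}$, let $G^I$ be the subgroup of all $g\in G$ with $g_i=0$ for $i\in I$. Insert \eqref{eq:psi} into Proposition~\ref{prop:product} and multiply out $\prod_i(1-\delta(g_i)\delta(h_i)/w_i)$. Then \eqref{eq:T} becomes
\[
\chi(f,G)(e^t)=\frac{(-1)^n}{|G|}\sum_I\Bigl(\prod_{i\in I}\frac{-1}{w_i}\Bigr)\sum_{g,h\in G^I}\ \prod_{i=1}^n\psi_i .
\]
By \eqref{eq:H}, each inner sum is congruent to a constant multiple of $1+\hat c\,t^2/24$. The same is then true of $\chi(f,G)(e^t)$, and setting $t=0$ identifies the constant:
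\begin{equation}\label{eq:main}
\chi(f,G)(e^t)\equiv\mu_{(f,G)}\left(1+\frac{\hat c}{24}\,t^2\right).
\end{equation}
By definition, the coefficient of $t^2$ on the left is $\frac12\Var_{(f,G)}$.
\end{proof}

\begin{remark}
When $L$ is generated by $\frac1r(1,k)$ with $k$ prime to $r$, Lemma~\ref{lem:two} is the classical cotangent formula for Dedekind sums \cite[5.2]{HZ}. The observation that this formula, obtained from \eqref{eq:Eis}, cancels the contribution of the ages is due to \cite{ET}. The rotation of a plane lattice into its dual is a familiar device in the geometry of toric surfaces. Here it treats all subgroups $L$ at once, and working with full subgroups in \eqref{eq:H} removes the inclusion-exclusion.
\end{remark}

\section{Variance of the exponents for non-abelian groups}

Now let $G\subset{\rm GL}_n(\CC)$ be any finite group which preserves $f$ and the grading of $\CC[x_1,\dots,x_n]$. Every abelian subgroup of $G$ becomes diagonal after a linear change of coordinates respecting the weights. Hence the expression $T(g,h)$ in \eqref{eq:T} makes sense whenever $g$ and $h$ commute. We define
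\[
\chi(f,G)(y):=\frac1{|G|}\sum_{gh=hg}T(g,h).
\]
This amounts to taking one $g$ from each conjugacy class and counting, with the sign $(-1)^{n-n_g}$, the part of $\Omega_{f^g}$ which is invariant under the centralizer of $g$. Let $\mu_{(f,G)}$ and $\Var_{(f,G)}$ be the value and the second derivative of $\chi(f,G)(e^t)$ at $t=0$.

\begin{theorem}\label{thm:nonab}
For every such pair $(f,G)$, we have $\Var_{(f,G)}=\frac1{12}\,\hat c\cdot\mu_{(f,G)}$.
\end{theorem}

\begin{proof}
Put $D(g,h):=T(g,h)-(1+\hat c\,t^2/24)\,T(g,h)|_{t=0}$. The determinant condition was used above only to obtain the sign in \eqref{eq:T}, which is now part of the definition. So \eqref{eq:main} holds for every abelian subgroup $A\subset G$, that is, $\sum_{g,h\in A}D(g,h)\equiv0$. By induction on $|A|$, the sum of $D(g,h)$ over the pairs which generate $A$ is also $\equiv0$. Every commuting pair generates exactly one abelian subgroup, so summing over $A$ gives \eqref{eq:main} for $G$.
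\end{proof}

Such reductions to abelian subgroups are standard for sums over commuting pairs (cf.\ \cite{HKR}), and the result is the one predicted by the sum rule of \cite{AYS}. For invertible $f$ and diagonal $G$ containing ${\rm diag}(\ee[w_1],\dots,\ee[w_n])$, it was obtained by mirror symmetry in \cite[Corollary~11]{EGT}.

\end{document}
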